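\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{On the nef cones of log canonical Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

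\begin{document}

\begin{abstract}
The Morrison--Kawamata cone conjecture predicts that the nef cone of a klt Calabi--Yau variety is rational polyhedral up to automorphisms. We prove that log canonical varieties with trivial canonical bundle satisfy a universality theorem instead: every non-degenerate rational linear section of a cone of positive semidefinite matrices which meets its interior is the nef cone of such a variety. Hence the conjecture fails for them, already in Picard number two, and no larger group can restore it. We also construct, over an Enriques surface, a $\Q$-factorial log canonical Calabi--Yau fourfold with hypersurface singularities which has infinitely many non-isomorphic minimal models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{log canonical Calabi--Yau variety} is a normal complex projective variety $X$ with log canonical singularities and $K_X\sim 0$. No boundary divisor is part of the data. These varieties arise as limits of manifolds with trivial canonical bundle. A classical example, from Shah's study of degenerate K3 surfaces \cite{Sha}, is the double plane branched along three conics which are tangent at two points.

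The Morrison--Kawamata cone conjecture \cite{Mor,Kaw}, extended to pairs by Totaro \cite{Tot}, describes the cones of divisors when the singularities are klt. We write $C^+$ for the convex hull of the rational points of a closed cone $C$, and $\PsAut$ for the group of birational self-maps which are isomorphisms in codimension one.

\begin{conj}[Cone conjecture]\label{conj:cone}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair with $K_X+\Delta\equiv0$.
\begin{enumerate}[label={\rm(\arabic*)}, ref={\rm\arabic*}]
\item\label{c:1} The action of $\Aut(X,\Delta)$ on $\Nef^+(X)$ has a rational polyhedral fundamental domain.
\item\label{c:2} The same is true for the action of\, $\PsAut(X,\Delta)$ on $\Mov^+(X)$.
\end{enumerate}
\end{conj}

This is known for surfaces \cite{Ste,Nam,Kaw,Tot}, for abelian varieties \cite{PrS} and for irreducible holomorphic symplectic manifolds \cite{Mar,AV1,AV2}. Pacienza and Sarti \cite{PS} proved it for very general Enriques manifolds of prime index, and Gachet \cite{Gac} for a large class of finite quotients, including all Enriques manifolds. Recently Xu \cite{Xu} deduced the rationally connected case from the existence of good minimal models, and a proof in dimension three has been announced in \cite{Li26}.

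Much less is known beyond klt singularities. As Totaro pointed out \cite{Tot}, the statement fails for the log canonical pair formed by the blow-up of $\IP^2$ at nine very general points and the cubic through them. This failure is mild in two respects. It involves a non-zero boundary, and the nef cone still has the predicted shape, with a Weyl group in place of the automorphism group. Cone theorems with such a larger group have been proved for surfaces with an anticanonical cycle \cite{GHK,JLi} and for two-dimensional klt generalized pairs \cite{LSX}.

Two questions are therefore natural. Does the conjecture hold for log canonical varieties without boundary? If not, is their nef cone at least polyhedral up to some group of symmetries of the N\'eron--Severi lattice? Our main result answers both in the negative, by showing that the nef cone can be prescribed within a very large class.

A \emph{rational spectrahedral cone} (\textit{cf.}~\cite{RG}) is a cone of the form
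\[
\Sigma=\{m\in\R^r \mid m_1M_1+\dots+m_rM_r \text{ is positive semidefinite}\},
\]
where $M_1,\dots,M_r$ are linearly independent rational symmetric matrices whose span contains a positive definite matrix.

\begin{thm}\label{thm:main}
Let $\Sigma\subset\R^r$ be a rational spectrahedral cone. There are a log canonical Calabi--Yau variety $X$ and an isomorphism $N^1(X)_\Q\simeq\Q^r$ under which
\[
\Nef(X)=\Sigma .
\]
Moreover, $H^1(X,\cO_X)=0$, every nef Cartier divisor on $X$ is semiample, and $\Aut(X)$ acts on $N^1(X)$ through a finite group.
\end{thm}

For these varieties the conclusion of item~\eqref{c:1} holds only when $\Sigma$ is rational polyhedral. In Picard number two, the nef cone can have one rational ray and one irrational ray of arbitrarily large degree over $\Q$; such a cone has no non-trivial integral symmetry (Proposition~\ref{prop:two}). In Picard number three, the contractions of $X$ can be indexed by the rational points on the oval of an elliptic curve, so that deciding whether they are finite in number contains the congruent number problem (Proposition~\ref{prop:three}).

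The varieties of Theorem~\ref{thm:main} have large dimension and need not be $\Q$-factorial. Our second result shows that the failure of the conjecture does not depend on these features. By a \emph{minimal model} of a log canonical Calabi--Yau variety we mean a normal projective $\Q$-factorial variety isomorphic to it in codimension one. It is again log canonical Calabi--Yau, since discrepancies are computed by the same volume form.

\begin{thm}\label{thm:four}
There is a $\Q$-factorial log canonical Calabi--Yau fourfold $X$, with hypersurface singularities and $H^i(X,\cO_X)=0$ for $0<i<4$, such that:
\begin{enumerate}[label={\rm(\roman*)}, ref={\rm\roman*}]
\item\label{t:1} The group $\PsAut(X)$ acts on $N^1(X)$ through a finite group.
\item\label{t:2} The conclusions of items~\eqref{c:1} and~\eqref{c:2} of Conjecture~\ref{conj:cone} both fail for $X$.
\item\label{t:3} The variety $X$ has infinitely many pairwise non-isomorphic minimal models.
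\end{enumerate}
\end{thm}

We also observe that the monodromy version of the conjecture for pairs with maximal boundary does not extend from surfaces to threefolds (Proposition~\ref{prop:max}).

To prove Theorem~\ref{thm:main}, we regard symmetric matrices as divisor classes on a power $A$ of an elliptic curve, so that $\Sigma$ is a linear section of $\Nef(A)$. The problem is to discard all the classes outside this section while keeping the canonical bundle trivial. We take a fibre product $Y\to A$ of split projective bundles, with tautological classes $h_1,\dots,h_r$, arranged so that $\sum m_ih_i$ is nef exactly for $m\in\Sigma$. The interior points of $\Sigma$ define a birational morphism $Y\to X$. This morphism contracts the whole toric boundary, which gives $K_X\sim0$. It also contracts each coordinate axis of $A$ inside a suitable section of $Y\to A$, and this allows only the span of the $h_i$ to descend to $X$. For Theorem~\ref{thm:four}, we twist one of Shah's double planes by an ample line bundle on an Enriques surface.

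Split projective bundles over abelian varieties have been a source of irrational invariants since Cutkosky's work \cite{Cut}, and we borrow this idea from there. Infinite families of small modifications of a rational threefold appear in \cite{Les}. Another basic result on klt Calabi--Yau varieties, the Beauville--Bogomolov decomposition, was shown to fail in the log canonical setting in \cite{BFPT}. We stress that we neither prove nor disprove Conjecture~\ref{conj:cone} as stated: none of our examples is klt.

\section{Preliminaries}

\subsection{Cones}
Let $V$ be a finite-dimensional real vector space with a lattice $V_\Z$. Let $C\subset V$ be a closed convex cone with non-empty interior which contains no line.

\begin{lem}\label{lem:cone}
Let $\Gamma\subset\GL(V_\Z)$ be a subgroup preserving $C$.
\begin{enumerate}[label={\rm(\alph*)}, ref={\rm\alph*}]
\item If\, $\Gamma$ fixes an interior point of $C$, then $\Gamma$ is finite.
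\item If\, $\Gamma$ is finite and has a rational polyhedral fundamental domain on $C^+$, then $C$ is rational polyhedral.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ is a fixed interior point, then $\Gamma$ preserves $(C-v)\cap(v-C)$, a compact neighbourhood of $0$. Thus $\Gamma$ is bounded and discrete. In case (b), the convex cone $C^+$ is a finite union of rational polyhedral cones, hence is rational polyhedral. It is then closed and dense in $C$.
\end{proof}

For divisors $B_1,\dots,B_s$ on a normal projective variety $X$, set
\[
R(X;B_1,\dots,B_s)=\bigoplus_{k\in\N^s}H^0(X,k_1B_1+\dots+k_sB_s).
\]
The following two results will be used only for item~\eqref{t:3} of Theorem~\ref{thm:four}.

\begin{lem}[\textit{cf.}~{\cite[Corollary 1.1.9]{BCHM}}]\label{lem:bchm}
Let $S$ be a projective manifold with $K_S\sim_\Q0$, and let $B_1,\dots,B_s$ be big divisors. Then $R(S;B_1,\dots,B_s)$ is finitely generated.
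\end{lem}

\begin{lem}[\textit{cf.}~{\cite[Section 4]{KKL}}]\label{lem:geo}
Let $X$ be a normal projective $\Q$-factorial variety with $H^1(X,\cO_X)=0$. Let $B_1,\dots,B_s$ be divisors whose classes form a basis of $N^1(X)_\R$ and lie in the interior of the movable cone. Assume that the cone $\Pi$ which they span contains an ample class and that $R(X;B_1,\dots,B_s)$ is finitely generated. Then $\Pi$ is covered by the nef cones of finitely many small $\Q$-factorial modifications of $X$.
\end{lem}

\subsection{Basic facts on powers of an elliptic curve}\label{ss:ab}
Fix an elliptic curve $(E,o)$ without complex multiplication, and put $\Theta=\cO_E(o)$. Let $J$ be a finite set and $A=E^J$. For $a\in J$ we denote by $p_a\colon A\to E$ the projection and by $E_a\subset A$ the coordinate axis. Order $J$ arbitrarily. To an integral symmetric matrix $P=(P_{ab})_{a,b\in J}$ we attach the symmetric line bundle
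\[
\sum_a P_{aa}\,p_a^*\Theta+\sum_{a<b}P_{ab}\big((p_a+p_b)^*\Theta-p_a^*\Theta-p_b^*\Theta\big).
\]
We use the letter $P$ for the matrix, for its quadratic form and for this line bundle.

This identifies $N^1(A)_\R$ with the space of real symmetric matrices. Nef classes correspond to positive semidefinite matrices, and ample classes to positive definite ones; see \cite[Section 5.2]{BL}. We have $P\cdot E_a=P_{aa}$. If row $a$ of $P$ vanishes, the line bundle $P$ is pulled back from $E^{J\setminus\{a\}}$.

\begin{lem}\label{lem:semi}
If $P$ is positive semidefinite, then the line bundle $P$ is semiample.
\end{lem}

\begin{proof}
Diagonalize the quadratic form over $\Q$. A positive multiple of $P$ is then a sum of squares of integral linear forms $\lambda$. Each $\lambda$ defines a homomorphism $A\to E$, and $\lambda^2$ is the class of the semiample symmetric line bundle $\lambda^*\Theta$. Two symmetric line bundles with the same class differ by $2$-torsion.
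\end{proof}

\subsection{Basic facts on split projective bundles}\label{ss:bundles}
Our projective bundles parametrize rank one quotients. Given line bundles $P_{ij}$ on $A$, for $1\le i\le r$ and $0\le j\le k$, consider
\begin{equation}\label{eq:Y}
\pi\colon Y=\IP\Big(\bigoplus_{j=0}^kP_{1j}\Big)\times_A\dots\times_A\IP\Big(\bigoplus_{j=0}^kP_{rj}\Big)\longrightarrow A .
\end{equation}
Let $h_i$ be the tautological class of the $i$-th factor, and write $H_m=\sum m_ih_i$ for $m\in\R^r$. Every class in $N^1(Y)_\R$ is uniquely of the form $H_m+\pi^*L$.

The map $\pi^*P_{ij}\to\cO_Y(h_i)$ is a section $x_{ij}$ of $h_i-\pi^*P_{ij}$; we call $D_{ij}$ its zero divisor. The divisor $D=\sum_{i,j}D_{ij}$ has simple normal crossings, and the Euler sequence gives
\begin{equation}\label{eq:KY}
K_Y+D\sim\pi^*K_A\sim0 .
\end{equation}

Each map $\tau\colon\{1,\dots,r\}\to\{0,\dots,k\}$ defines a section $A_\tau\subset Y$ of $\pi$, given by the quotients $P_{i\tau(i)}$. Identifying $A_\tau$ with $A$, we have
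\begin{equation}\label{eq:vertex}
H_m|_{A_\tau}=P_\tau(m):=\sum_{i=1}^r m_iP_{i\tau(i)} .
\end{equation}

\begin{lem}\label{lem:free}
Let $m\in\Q_{\ge0}^r$. If $P_\tau(m)$ is semiample for every $\tau$, then so is $H_m$.
\end{lem}

\begin{proof}
After rescaling, $m$ is integral and all the $P_\tau(m)$ are globally generated. Given $y\in Y$, choose $\tau$ with $x_{i\tau(i)}(y)\neq0$ for all $i$, and a section $s$ of $P_\tau(m)$ with $s(\pi(y))\ne0$. Then $\pi^*s\cdot\prod_ix_{i\tau(i)}^{m_i}$ is a section of $H_m$ which does not vanish at $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $\Sigma$ is a rational spectrahedral cone, and $M(m)=\sum m_iM_i$. We first choose a convenient presentation of $\Sigma$.

\begin{lem}\label{lem:norm}
After a rational change of coordinates on $\R^r$ and a change of the matrices defining $\Sigma$, we may assume that:
\begin{enumerate}[label={\rm(\alph*)}, ref={\rm\alph*}]
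\item\label{n:a} Every non-zero $m\in\Sigma$ has $m_i>0$ for all $i$.
\item\label{n:b} The $M_i$ are integral matrices of size $k\ge2$, with positive diagonal entries.
\end{enumerate}
\end{lem}

\begin{proof}
The $M_i$ are linearly independent, so the rational linear form $\ell(m)=\tr M(m)$ is positive on $\Sigma\setminus\{0\}$. Hence $\Sigma\cap\{\ell=1\}$ is compact. It lies in the interior of a rational simplex of the hyperplane $\{\ell=1\}$. Take the vertices of this simplex as a basis of $\R^r$. Then~\eqref{n:a} holds, and $\ell(m)=\sum m_i$.

Let $k-1$ be the size of the matrices, and view $M(m)$ as a quadratic form in $t_1,\dots,t_{k-1}$. For a positive integer $b$, replace it by
\[
M(m)(t_1,\dots,t_{k-1})+b\,\ell(m)\,(t_1+\dots+t_k)^2 .
\]
This form is equivalent to $M(m)\oplus\langle b\,\ell(m)\rangle$. So it defines the same cone, and it is positive definite whenever $M(m)$ is. For large $b$, the new matrices $M_i$ have positive diagonal entries. Finally, we clear denominators.
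\end{proof}

Let $A=E^J$, where $J$ indexes the variables
\[
t_1,\dots,t_k\quad\text{and}\quad u_{ij}\qquad(1\le i\le r,\ 0\le j\le k).
\]
For $1\le j\le k$, put $Q_j=\sum_{a\ne j}t_a^2$. For a positive integer $c$, to be chosen below, define
\begin{equation}\label{eq:P}
P_{i0}=M_i(t)+u_{i0}^2,\qquad P_{ij}=c\,Q_j(t)+u_{ij}^2\quad(1\le j\le k).
\end{equation}
Let $Y$ be the variety~\eqref{eq:Y} built from these line bundles.

\begin{lem}\label{lem:nef}
For $c$ large, $H_m$ is nef if and only if $m\in\Sigma$, and $H_m$ is semiample for every rational $m\in\Sigma$.
\end{lem}

\begin{proof}
Suppose that $H_m$ is nef. By~\eqref{eq:vertex} for the constant map $\tau=0$, the form $M(m)+\sum m_iu_{i0}^2$ is positive semidefinite. Hence $m\in\Sigma$.

For the converse, we choose $c$ so that all the $P_\tau(m)$ are positive semidefinite for $m$ in the compact set $\Sigma_1=\Sigma\cap\{\sum m_i=1\}$. The terms in the variables $u_{ij}$ are non-negative. With $I=\tau^{-1}(0)$, the remaining part of $P_\tau(m)$ is the following form on $\R^k$:
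\begin{equation}\label{eq:mixed}
\sum_{i\in I}m_iM_i+c\sum_{i\notin I}m_iQ_{\tau(i)} .
\end{equation}
It is positive semidefinite if $I$ is empty. It is also positive semidefinite if $I=\{1,\dots,r\}$, since it then equals $M(m)$.

In the other cases pick $i'\notin I$ and set $j=\tau(i')$. The form~\eqref{eq:mixed} is bounded below by
\[
\sum_{i\in I}m_iM_i+c\,m_{i'}Q_j .
\]
The kernel of $Q_j$ is the $j$-th coordinate line. By Lemma~\ref{lem:norm}, the first sum is positive on this line, and $m_{i'}>0$. So the displayed form is positive definite for large $c$. This condition is open in $m$ and is preserved when $c$ increases. By compactness, one value of $c$ works for all $m\in\Sigma_1$ and all $\tau$.

Lemmas~\ref{lem:semi} and~\ref{lem:free} now show that $H_m$ is semiample for rational $m\in\Sigma$. These points are dense in $\Sigma$, so $H_m$ is nef for all $m\in\Sigma$.
\end{proof}

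Fix such a $c$. A linear form which is non-negative on $\Sigma$ and vanishes at an interior point is zero. Therefore, for $m$ in the interior of $\Sigma$ and a curve $C\subset Y$,
\begin{equation}\label{eq:null}
H_m\cdot C=0\quad\Longleftrightarrow\quad h_1\cdot C=\dots=h_r\cdot C=0 .
\end{equation}
It follows that the semiample classes $H_m$, with $m$ rational and interior to $\Sigma$, all define the same morphism with connected fibres
\[
\varphi\colon Y\longrightarrow X
\]
onto a normal projective variety. Each of them is the pullback of an ample class.

\begin{lem}\label{lem:cy}
The morphism $\varphi$ is birational and contracts every component of $D$. The variety $X$ is log canonical Calabi--Yau.
\end{lem}

\begin{proof}
Choose a rational $m$ with $M(m)$ positive definite. Averaging the relations $h_i\sim D_{ij}+\pi^*P_{ij}$ over $j$, we get
\[
H_m\sim_\Q\pi^*\bar P+\frac1{k+1}\sum_{i,j}m_iD_{ij},\qquad\text{where}\quad \bar P=\frac1{k+1}\sum_{i,j}m_iP_{ij}.
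\]
By~\eqref{eq:P}, the form $\bar P$ is positive definite. Since $H_m$ is $\pi$-ample, $H_m+n\pi^*\bar P$ is ample for large $n$. Thus $(n+1)H_m$ is the sum of an ample and an effective class. So $H_m$ is big and $\varphi$ is birational.

The divisor $D_{ij}$ is the fibre product~\eqref{eq:Y} with the summand $P_{ij}$ omitted. No other summand involves the variable $u_{ij}$. Hence $D_{ij}$ is a product $E\times D'_{ij}$, and the restrictions of $h_1,\dots,h_r$ are pulled back from $D'_{ij}$. By~\eqref{eq:null}, the divisor $D_{ij}$ is covered by contracted curves.

By~\eqref{eq:KY}, there is a rational form of top degree on $Y$ with divisor $-D$. As $D$ is exceptional, the divisor of this form on $X$ is zero. Therefore $K_X\sim0$ and $K_Y+D=\varphi^*K_X$. Since $D$ is reduced with simple normal crossings, $X$ is log canonical.
\end{proof}

The next lemma is the reason for introducing the forms $Q_j$.

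\begin{lem}\label{lem:pic}
The subspace $\varphi^*N^1(X)_\Q$ is spanned by $h_1,\dots,h_r$. Moreover, $H^1(X,\cO_X)=0$.
\end{lem}

\begin{proof}
The subspace contains $H_m$ for all rational interior points $m$ of $\Sigma$, so it contains the $h_i$.

For each $a\in J$ there is a map $\tau$ such that row $a$ of $P_{i\tau(i)}$ vanishes for every $i$. Indeed, if $a$ indexes $t_j$, take the constant map with value $j$. If $a$ indexes $u_{ij}$, take a constant map with a value different from $j$. By~\eqref{eq:null}, the copy of the axis $E_a$ inside $A_\tau$ is contracted by $\varphi$.

Let $H$ be an ample class on $X$, and write $\varphi^*H=H_m+\pi^*L$. Fix $a\in J$, and choose $\tau$ as above. The restriction of $\varphi^*H$ to $A_\tau$ is nef and has degree zero on $E_a$. In other words, the matrix $P_\tau(m)+L$ is positive semidefinite and its diagonal entry of index $a$ is zero. This forces its whole row $a$ to vanish. Row $a$ of $P_\tau(m)$ vanishes as well, hence so does row $a$ of $L$. As $a$ is arbitrary, $L=0$. The ample classes span $N^1(X)_\Q$, which proves the first assertion.

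Finally, $\varphi^*$ embeds $\Pic^0(X)$ in $\Pic^0(Y)=\Pic^0(A)=\prod_a\Pic^0(E_a)$. Its image is trivial on every $E_a$, because a lift of $E_a$ is contracted. So $\Pic^0(X)=0$, and $H^1(X,\cO_X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cy}, $X$ is a log canonical Calabi--Yau variety. By Lemma~\ref{lem:pic}, the map $m\mapsto H_m$ identifies $\Q^r$ with $N^1(X)_\Q$. A class on $X$ is nef if and only if its pullback is, so Lemma~\ref{lem:nef} gives $\Nef(X)=\Sigma$.

Since $H^1(X,\cO_X)=0$, numerical and $\Q$-linear equivalence agree for Cartier divisors on $X$. The pullback of a nef Cartier divisor is therefore $\Q$-linearly equivalent to some $H_m$ with $m\in\Sigma$ rational. Such a divisor is semiample by Lemma~\ref{lem:nef}.

Each $h_i\sim D_{i1}+\pi^*P_{i1}$ has an effective multiple, by Lemma~\ref{lem:semi}. Conversely, if $H_m$ has an effective multiple, restriction to a general fibre of $\pi$ shows that all the $m_i$ are non-negative. So the pseudoeffective cone of $X$ is the orthant $\R_{\ge0}^r$. The group $\Aut(X)$ permutes the primitive generators of its $r$ extremal rays, and hence acts through a finite group.
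\end{proof}

\section{Further remarks and results}

In Section~\ref{ss:small} we apply Theorem~\ref{thm:main} to explicit cones. Section~\ref{ss:max} concerns smooth pairs, and Section~\ref{ss:four} contains the proof of Theorem~\ref{thm:four}.

\subsection{Examples of small Picard number}\label{ss:small}

\subsubsection*{Picard number two}
Let $\lambda$ be the largest eigenvalue of a rational symmetric matrix $B$, and assume that $\lambda$ is irrational. For instance, the adjacency matrix of a path with $n-1$ vertices gives $\lambda=2\cos(\pi/n)$ for $n\geq 4$. The degree of this number tends to infinity with $n$.

\begin{prop}\label{prop:two}
There is a log canonical Calabi--Yau variety $X$ of Picard number two whose nef cone is spanned by $(1,0)$ and $(\lambda,1)$ in a rational basis. No subgroup of\, $\GL(N^1(X))$ acts on $\Nef^+(X)$ with a rational polyhedral fundamental domain.
\end{prop}

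\begin{proof}
Apply Theorem~\ref{thm:main} to the matrices $(sI-tB)\oplus(t)$, for $(s,t)\in\R^2$. A lattice automorphism preserving the cone cannot exchange its two rays, as only one is rational. It has eigenvalue $1$ on the rational ray, a positive eigenvalue on the other, and determinant $\pm1$. So it is the identity, and Lemma~\ref{lem:cone} applies.
\end{proof}

\subsubsection*{Picard number three}
A \emph{contraction} is a surjective morphism with connected fibres onto a normal projective variety, taken up to isomorphism of the target. We call it non-trivial if it is neither constant nor an isomorphism. A positive integer is \emph{congruent} if it is the area of a right triangle with rational sides.

\begin{prop}\label{prop:three}
For every integer $a>0$ there is a log canonical Calabi--Yau variety $X_a$ of Picard number three with the following property. If $a$ is not congruent, then $X_a$ has exactly two non-trivial contractions. If $a$ is congruent, then $X_a$ has infinitely many, even up to automorphisms.
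\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:main} to the matrices
\[
\begin{pmatrix} z&0&x\\ 0&-x&y\\ x&y&a^2z\end{pmatrix},\qquad (x,y,z)\in\R^3 .
\]
The one with $(x,y,z)=(-a/2,0,1)$ is positive definite. A non-zero positive semidefinite matrix of this form has $z>0$. For $z=1$, taking the Schur complement of the first entry shows that the matrix is positive semidefinite exactly when
\[
-a\le x\le0\quad\text{and}\quad y^2\le x^3-a^2x .
\]
Thus $\Nef(X_a)$ is the cone over the region bounded by the oval of the elliptic curve $y^2=x^3-a^2x$. The oval contains no segment, and nef Cartier divisors are semiample. So the non-trivial contractions correspond bijectively to the rational points of the oval.

The rational torsion of this curve is its $2$-torsion, and its rank is positive if and only if $a$ is congruent \cite[Chapter I]{Kob}. In rank zero, the rational points of the oval are $(0,0)$ and $(-a,0)$. In positive rank there are infinitely many, because translation by $(0,0)$ exchanges the two real components. They form infinitely many orbits, since $\Aut(X_a)$ acts through a finite group.
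\end{proof}

\subsection{Pairs with maximal boundary}\label{ss:max}
For a very general surface with an anticanonical cycle, the monodromy group acts on the effective nef cone with a rational polyhedral fundamental domain \cite{JLi}. We show that this has no analogue in dimension three.

Let $S$ be the blow-up of $\IP^2$ at nine very general points of a triangle, three on each side, and let $B$ be the strict transform of the triangle. Then $K_S+B\sim0$, and $S$ contains infinitely many $(-1)$-curves. Let $N$ be ample on $S$, and let $\pi\colon Y=\IP(\cO_S\oplus N)\to S$, with tautological class $h$. The two summands give disjoint sections $S_0\sim h-\pi^*N$ and $S_\infty\sim h$. The divisor
\[
D=S_0+S_\infty+\pi^*B
\]
is anticanonical, has simple normal crossings and has a zero-dimensional stratum. By the stability of $\IP^1$-bundles \cite{Kod}, a very general small deformation of the simple normal crossing pair $(Y,D)$ is again of this form.

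\begin{prop}\label{prop:max}
Let $\Gamma\subset\GL(N^1(Y))$ preserve $\Nef(Y)$ and permute the classes of the components of $D$. Then $\Gamma$ is finite, and it has no rational polyhedral fundamental domain on $\Nef^+(Y)$.
\end{prop}

\begin{proof}
A subgroup of finite index fixes the ample class $2S_\infty-S_0=h+\pi^*N$. The face $\pi^*\Nef(S)$ of $\Nef(Y)$ is not polyhedral. Both claims follow from Lemma~\ref{lem:cone}.
\end{proof}

\subsection{A fourfold over an Enriques surface}\label{ss:four}
From now on, $S$ is an Enriques surface with infinitely many smooth rational curves, for instance a general nodal one \cite{CD}. Each of these curves defines a facet of $\Nef(S)$, whose relative interior consists of big classes. Fix an ample line bundle $N$ on $S$, and let
\[
Z=\IP(N\oplus N^{-1}\oplus\cO_S)\longrightarrow S,
\]
with tautological class $h$. We omit pullbacks from the notation. The relative coordinates are
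\[
x\in H^0(h-N),\qquad y\in H^0(h+N),\qquad z\in H^0(h).
\]
We have $-K_Z=3h-K_S$, so $-2K_Z\sim6h$. Define $X\to Z$ as the double cover
\begin{equation}\label{eq:X}
w^2=xy\,(x^2y^2+z^4)
\end{equation}
inside the total space of $-K_Z$, and let $f\colon X\to S$ be the projection.

\begin{prop}\label{prop:X}
The fourfold $X$ is a $\Q$-factorial log canonical Calabi--Yau variety with hypersurface singularities. Moreover, $H^i(X,\cO_X)=0$ for $0<i<4$, and $N^1(X)_\Q=\Q h\oplus N^1(S)_\Q$.
\end{prop}

\begin{proof}
\'Etale locally over $S$, the variety $X$ is the product of $S$ with the double plane $W$ defined by~\eqref{eq:X}. The branch curve of $W$ is the union of the conics $xy=0$ and $xy=\pm\sqrt{-1}\,z^2$. So $W$ has a node over $[0:0:1]$, has simple elliptic singularities of the form $w^2=y^3+yz^4$ over $[1:0:0]$ and $[0:1:0]$, and is smooth elsewhere. Hence $X$ is normal and log canonical, with hypersurface singularities.

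The double cover formula gives $K_X\sim0$. The direct image of $\cO_X$ on $Z$ is $\cO_Z\oplus\omega_Z$, and $H^i(Z,\cO_Z)=H^i(S,\cO_S)=0$ for $i>0$. The stated vanishing follows by Serre duality.

We now compute the class group. The fibres of $f$ are irreducible surfaces. So a prime divisor which does not dominate $S$ is the support of the pullback of a curve. The Cartier divisors $\{x=0\}$ and $\{z=0\}$ have irreducible support, because their fibres over $S$ are irreducible curves. Let $U$ be their complement in the generic fibre of $f$. It suffices to show that $\Cl(U)$ is torsion: then $\Cl(X)_\Q$ is spanned by $h$ and $\Pic(S)$.

Let $K=\C(S)$, and let $K(\sqrt g)$ be the function field of the K3 cover $\tilde S$ of $S$. Setting $z=1$ and $u=xy$, we find
\[
U\simeq\mathbb G_m\times_K C,\qquad C=\{w^2=g\,u(u^2+1)\}.
\]
The curve $C$ is the complement of the origin in the quadratic twist $F_g$ of the elliptic curve $F\colon w^2=u^3+u$. Hence $\Cl(U)=\Cl(C)=F_g(K)$. A point of $F_g(K)$ is a rational map $\tilde S\dashrightarrow F$ which changes sign under the covering involution. It is constant, since $\tilde S$ is a K3 surface, so it is $2$-torsion.
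\end{proof}

We write classes on $X$ in the form $mh+L$, with $L\in N^1(S)_\R$.

\begin{lem}\label{lem:cones}
The cones of divisors of $X$ satisfy the following.
\begin{enumerate}[label={\rm(\alph*)}, ref={\rm\alph*}]
\item\label{k:a} The class $mh+L$ is nef if and only if $m\ge0$ and $L-mN$ is nef. In that case its volume is $12m^2L^2+2m^4N^2$.
\item\label{k:b} The class $mh+L$ is pseudoeffective if and only if $m\ge0$ and $L+mN$ is pseudoeffective.
\item\label{k:c} The cone $\overline{\Mov}(X)$ contains $\R_{\ge0}h+\Nef(S)$. Its non-big classes are exactly those of its face $\overline{\Mov}(X)\cap\{m=0\}=\Nef(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Nefness can be tested on $Z$. There $mh+L$ is nef if and only if $m\ge0$ and the classes $L+mN$, $L$ and $L-mN$ are nef. On $Z$ we have $h^4=N^2$, $h^3\cdot L=0$ and $h^2\cdot L^2=L^2$. Since $X\to Z$ has degree two, this gives~\eqref{k:a}.

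For $m\in\Z$ and $L\in\Pic(S)$, we have
\begin{equation}\label{eq:sections}
H^0(X,mh+L)=\bigoplus_{\substack{a+b+c+3e=m\\ a,b,c\ge0,\ e\in\{0,1\}}}H^0\big(S,L+(a-b)N+eK_S\big)\,x^ay^bz^cw^e .
\end{equation}
If this space is non-zero, then $m\ge0$ and $L+mN$ is pseudoeffective, because $a-b\le m$. Conversely, $mh+L=m(h-N)+(L+mN)$, and $h-N$ is effective. This proves~\eqref{k:b}.

The sections $z^2$ and $xy$ of $2h$ have no common component, which gives the inclusion in~\eqref{k:c}. Suppose that $|mh+L|$ is non-empty and has no fixed component. Then some summand of~\eqref{eq:sections} with $a=0$ is non-zero, so $L$ is pseudoeffective. Also, $L+mN$ is nef. Otherwise it would be negative on a curve $C\subset S$, every coefficient in~\eqref{eq:sections} would vanish along $C$, and $f^{-1}(C)$ would be fixed.

These two conditions are closed, so they hold on $\overline{\Mov}(X)$. If $m>0$, the first one shows that $L+mN$ is big, and then $mh+L$ is big by~\eqref{k:b}. If $m=0$, the class is not big, and $L$ is nef by the second condition.
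\end{proof}

\begin{prop}\label{prop:psaut}
Every element of\, $\PsAut(X)$ fixes the classes $h$ and $N$.
\end{prop}

\begin{proof}
Let $\gamma$ be the induced automorphism of $N^1(X)_\R$. It preserves the lattice of Weil divisor classes, the movable and pseudoeffective cones, and the volume. By Lemma~\ref{lem:cones}\eqref{k:c} it preserves $\Nef(S)$, hence the hyperplane $N^1(S)_\R$. On the quotient line it preserves a lattice and a half-line, so it acts trivially there. Thus $\gamma h=h+G$ for some $G\in N^1(S)_\R$.

Let $L$ be ample on $S$. For small $m>0$, both $mh+L$ and its image $mh+\gamma L+mG$ are nef. Comparing their volumes, we obtain $(\gamma L+mG)^2=L^2$ for all small $m>0$. Hence $\gamma L\cdot G=0$. This holds for every ample $L$, so $G=0$.

It follows that $\gamma$ preserves the set of $L\in N^1(S)_\R$ such that $h+L$ is pseudoeffective. By Lemma~\ref{lem:cones}\eqref{k:b}, this set is $-N+\overline{\Eff}(S)$. Its only extreme point is $-N$, so $\gamma N=N$.
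\end{proof}

\begin{prop}\label{prop:models}
The minimal models of $X$ define infinitely many distinct nef cones in $N^1(X)_\R$.
\end{prop}

\begin{proof}
Consider the open convex cone
\[
\mathcal U=\{mh+L\mid m>0,\ L\text{ is ample},\ L-mN\text{ is big}\}.
\]
It lies in the interior of the movable cone, by Lemma~\ref{lem:cones}\eqref{k:c}. Let $B_\nu=m_\nu h+L_\nu$, for $1\le\nu\le s$, be divisors with classes in $\mathcal U$, where $m_\nu\in\Z$ and $L_\nu\in\Pic(S)$. We claim that $R(X;B_1,\dots,B_s)$ is finitely generated.

The ring $R(Z;B_1,\dots,B_s)$ is the direct sum of the spaces
\[
H^0\Big(S,\sum_\nu k_\nu L_\nu+(a-b)N\Big)\,x^ay^bz^c
\]
over the finitely generated monoid $\{(k,a,b,c)\in\N^{s+3}\mid a+b+c=\sum k_\nu m_\nu\}$. The divisor on $S$ attached to a non-zero element of this monoid is big, since the $L_\nu-m_\nu N$ are big. Applying Lemma~\ref{lem:bchm} to the divisors attached to its generators, we see that $R(Z;B_1,\dots,B_s)$ is finitely generated. The domain $R(X;B_1,\dots,B_s)$ is integral over it, with an extension of fraction fields of degree at most two. The claim follows from the finiteness of integral closure.

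Let $C\subset S$ be a smooth rational curve. By Lemma~\ref{lem:cones}\eqref{k:a}, the equation $(L-mN)\cdot C=0$ defines a facet $\Phi_C$ of $\Nef(X)$, whose relative interior lies in $\mathcal U$. Choose a rational simplicial cone $\Pi$, spanned by classes in $\mathcal U$, whose interior meets this relative interior. By the claim and Lemma~\ref{lem:geo}, $\Pi$ is covered by the nef cones of finitely many minimal models. So there is a minimal model $X_C$ whose nef cone is different from $\Nef(X)$ and contains a non-empty open subset of $\Phi_C$.

Distinct nef cones of minimal models have disjoint interiors. Hence $\Nef(X_C)$ and $\Nef(X)$ are separated by a hyperplane, which must be the span of $\Phi_C$. Thus $\Nef(X_C)$ determines $C$, and there are infinitely many curves $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The fourfold~\eqref{eq:X} has the required singularities and cohomology by Proposition~\ref{prop:X}. By Proposition~\ref{prop:psaut}, the group $\PsAut(X)$ fixes the ample class $h+2N$, and Lemma~\ref{lem:cone} gives item~\eqref{t:1}. The cones $\Nef(X)$ and $\overline{\Mov}(X)$ both have the non-polyhedral face $\Nef(S)$, so item~\eqref{t:2} follows from the same lemma.

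An isomorphism between two minimal models induces an element of $\PsAut(X)$ which carries one nef cone to the other. By item~\eqref{t:1}, each isomorphism class therefore accounts for only finitely many nef cones. Item~\eqref{t:3} now follows from Proposition~\ref{prop:models}.
\end{proof}

\end{document}
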